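\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{An elementary proof of the gap theorem for generalized balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gao and Ng on the existence of gaps at all levels for local proper holomorphic maps between generalized balls. In place of Green's hyperplane restriction theorem and the arithmetic of Macaulay representations, we use the fact that any $i+1$ points lie on an $i$-plane, applied to a quotient of the given map. The same quotient yields a direct proof of the Gao--Ng hyperplane restriction theorem. An example shows that the upper endpoints of the gaps are sharp.
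\end{abstract}

\section{Introduction}

There are ranges of $N$ in which every rational proper map from $\mathbb B^n$ to $\mathbb B^N$ comes from a map into a smaller ball. The \textit{Gap Conjecture} of Huang--Ji--Yin~\cite{HJY1} asserts this for $N$ in the intervals $\mathcal I_k=[kn+1,(k+1)n-\frac{k(k+1)}{2}-1]$. The cases $k=1,2,3$ are theorems of Faran~\cite{Fa}, Huang--Ji--Xu~\cite{HJX} and Huang--Ji--Yin~\cite{HJY2}. Ebenfelt~\cite{Eb} reduced the conjecture to a statement on sums of squares, and a proof of that statement is presented in a recent preprint of Wang--Yue--Zhou~\cite{WYZ}.

Gaps at all levels were first obtained by Gao and Ng~\cite{GN2}. Their intervals are shorter, but their theorem needs no positivity and covers the generalized balls $\mathbb B^{r,s}$ of all signatures. The purpose of this article is to give a simple proof of it.

\begin{theorem}[\cite{GN2}]\label{main}
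Let $k,n$ be positive integers with $n>k(k+1)$. Let $f$ be a local proper holomorphic map from a generalized ball of dimension $n$ to one of dimension $N$, where
$$
N\in\mathcal J_k:=[kn+k,\ (k+1)n-(k^2+1)].
$$
Then the image of $f$ lies in a hyperplane, and $f$ is a null prolongation of a local proper holomorphic map into a generalized ball of dimension at most $kn+k-1$.
\end{theorem}

A null prolongation adds to a map some components which cancel in the Hermitian form. The definition is in Section~\ref{proper}, where Theorem~\ref{precise} also determines when the smaller ball can be taken of dimension exactly $kn+k-1$. That section ends with an example showing that the upper endpoint of $\mathcal J_k$ is sharp, a point left open in~\cite{GN2}.

Gao and Ng deduce Theorem~\ref{main} from a restriction theorem. Write a positive integer $N$ in its $n$-th Macaulay representation $N=\sum_{i=\delta}^n\binom{a_i}{i}$, where $a_n>\cdots>a_\delta\geq\delta\geq1$, and put
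$$
N^{-<n>}:=\sum_{i=\max\{\delta,2\}}^n\binom{a_i-1}{i-1}.
$$

\begin{theorem}[\cite{GN2}]\label{hyperplane}
Let $U\subset\mathbb P^n$ be a connected open set and $f:U\to\mathbb P^M$ a holomorphic map. If the projective span of $f(U)$ has dimension at least $N$, then that of $f(H\cap U)$ has dimension at least $N^{-<n>}$ for a general hyperplane $H$ meeting $U$.
\end{theorem}

In~\cite{GN2}, this is derived from Green's theorem~\cite{Gr}, a combinatorial identity and a reduction to rational maps. The gaps are then found by following a Macaulay representation through repeated restrictions. Our proof of Theorem~\ref{main} uses none of these steps, nor Theorem~\ref{hyperplane} itself. We prove Theorem~\ref{hyperplane} separately in Section~\ref{last}, without quoting Green's theorem.

Here is the idea. Let $d_j$ be the dimension of the vector space spanned by the image of a general $j$-plane, and let $\Delta_j=d_j-d_{j-1}$. Reducing the map on a $j$-plane modulo the span of the image of a hyperplane in it, we find that
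$$
\Delta_i\geq\min\{i+1,\Delta_j\}\qquad\text{for } i\leq j.
$$
If the differences in the upper half of the dimensions are all at most $k$, orthogonality forces $N$ to lie below $\mathcal J_k$. If one of them exceeds $k$, the inequality makes the differences in the lower half large, and orthogonality forces $N$ to lie above $\mathcal J_k$.

Several ingredients come from earlier work. The use of orthogonality, including Proposition~\ref{orth} and the choice of two planes of middle dimension, is due to Gao and Ng~\cite{GN1,GN2}, who also applied orthogonality to ranks of Hermitian polynomials~\cite{GN3}. Comparing two general linear sections through their intersection is the device behind Green's proof in~\cite{Gr}. Lemma~\ref{key} is a form of that device, and the induction in Section~\ref{last} is modeled on his. Differences of dimensions along a general flag are also estimated, and combined with orthogonality, in~\cite{WYZ} for sums of squares of polynomials. The point of the present article is that the single inequality above has a proof of a few lines and gives the whole of $\mathcal J_k$ in every signature.

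\section{Linear spans of the images of general planes}\label{spans}

Let $U\subset\mathbb C^n$ be a non-empty convex open set and $F:U\to V$ a holomorphic map into a finite-dimensional complex vector space. We allow $F$ to have zeros. By a \textit{$j$-plane} we mean a complex affine subspace of dimension $j$ which meets $U$. We identify it with its closure in $\mathbb P^n$, so that the $j$-planes form an open subset of a Grassmannian.

For a $j$-plane $E$, let $S(E)\subset V$ be the vector subspace spanned by $F(E\cap U)$. For $0\leq j\leq n$, define
$$
d_j(F):=\max_{\dim E=j}\dim S(E),\qquad \Delta_j(F):=d_j(F)-d_{j-1}(F),
$$
where $d_{-1}(F):=0$. We omit $F$ from the notation when it is understood. A plane attaining the maximum is called \textit{general} for $F$. Since any $i+1$ points of $U$ lie on an $i$-plane, choosing points with linearly independent images gives
\begin{equation}\label{points}
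d_i(F)\geq\min\{i+1,d_n(F)\},\qquad 0\leq i\leq n.
\end{equation}

The word ``general'' is justified by the following standard fact.

\begin{lemma}\label{generic}
The general $j$-planes form an open dense subset of the set of $j$-planes, and its complement is analytic.
\end{lemma}

\begin{proof}
We may assume $F\not\equiv0$. For $v=(v_0,\ldots,v_j)\in U^{j+1}$, consider the vectors $F(\sum t_av_a)$, where $t_a\geq0$ and $\sum t_a=1$. If the $v_a$ span a $j$-plane $E$, these vectors span $S(E)$, because a holomorphic function on the convex set $E\cap U$ which vanishes on the real simplex with vertices $v_a$ is zero. Hence $E$ fails to be general exactly when all the $d_j\times d_j$ minors formed from these vectors vanish. The minors are holomorphic functions of $v$ on the connected set $U^{j+1}$, not all identically zero. The lemma follows, since $v\mapsto E$ is a holomorphic submersion from the affinely independent tuples onto the set of $j$-planes.
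\end{proof}

Both theorems of the introduction will come from the next lemma.

\begin{lemma}\label{key}
For $1\leq j\leq n$, there is a vector-valued holomorphic map $G$ on a convex open subset of $\mathbb C^j$ such that
$$
d_j(G)=\Delta_j(F)\qquad\text{and}\qquad d_i(G)\leq\Delta_i(F)\quad\text{for } 0\leq i\leq j.
$$
In particular,
\begin{equation}\label{step}
\Delta_i(F)\geq\min\{i+1,\Delta_j(F)\}\qquad\text{for } 0\leq i\leq j.
\end{equation}
\end{lemma}

\begin{proof}
Choose a flag $E_0\subset\cdots\subset E_j$ of general planes with $\dim E_i=i$. It exists by Lemma~\ref{generic}, as the projections from the flag manifold to the Grassmannians are continuous and open. Let
$$
G:E_j\cap U\longrightarrow S(E_j)/S(E_{j-1})
$$
be the map induced by $F$. Then $d_j(G)=\Delta_j(F)$ and $d_0(G)\leq d_0(F)=\Delta_0(F)$.

For $1\leq i\leq j$, take an $i$-plane $L\subset E_j$ with $L\cap E_{j-1}=E_{i-1}$. By Lemma~\ref{generic}, we can move $L$ slightly inside $E_j$ so that it becomes general for $G$, while $L\cap E_{j-1}$ remains an $(i-1)$-plane which is general for $F$. The span of $G(L\cap U)$ is the image of $S(L)$ under the quotient map, and this map annihilates $S(L\cap E_{j-1})$. Therefore
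$$
d_i(G)\leq\dim S(L)-\dim S(L\cap E_{j-1})\leq d_i(F)-d_{i-1}(F).
$$
Applying (\ref{points}) to $G$ gives (\ref{step}).
\end{proof}

\section{Gaps for local orthogonal maps}\label{gaps}

Let $\mathbb C^{r,s}$ denote $\mathbb C^{r+s}$ with the Hermitian form
$$
\langle z,w\rangle=\sum_{a=1}^r z_a\bar w_a-\sum_{a=r+1}^{r+s}z_a\bar w_a,
$$
and let $\mathbb P^{r,s}$ be its projectivization. We write $z\perp w$ if $\langle z,w\rangle=0$, and $E^\perp$ for the orthogonal complement of a subspace $E$. A point or subspace is \textit{null} if the form vanishes identically on it. The \textit{generalized ball} is $\mathbb B^{r,s}=\{[z]\in\mathbb P^{r,s}:\langle z,z\rangle>0\}$. Its boundary consists of the null points, and $\mathbb B^{1,n}$ is the unit ball. From now on $r,s\geq1$ and $n=r+s-1$.

\begin{definition}[cf.~\cite{GN1}]
Let $U$ be a convex open subset of an affine chart of $\mathbb P^{r,s}$ containing a null point, and let $V$ carry a non-degenerate Hermitian form. A holomorphic map $F:U\to V$ is \textbf{orthogonal} if $F(z)\perp F(w)$ whenever $z,w\in U$ and $z\perp w$.
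\end{definition}

The local orthogonal maps of~\cite{GN1,GN2} take values in $\mathbb PV$, and near a null point they lift to orthogonal maps in this sense. By the identity theorem, shrinking a connected domain does not change the span of the image.

\begin{proposition}[\cite{GN2}]\label{orth}
Let $F:U\to V$ be orthogonal. If $p,q\geq0$ and $p+q=n-1$, then $d_p+d_q\leq\dim V$.
\end{proposition}

\begin{proof}
Let $o\in U$ be a null point and take a $p$-plane $E$ with $o\in E\subset o^\perp$. Then $E^\perp$ has dimension $q$ and also contains $o$. Since $E\mapsto E^\perp$ is a homeomorphism of Grassmannians, Lemma~\ref{generic} lets us move $E$ slightly so that both $E$ and $E^\perp$ are general. The spaces $S(E)$ and $S(E^\perp)$ are orthogonal to each other in the non-degenerate space $V$, so their dimensions add up to at most $\dim V$.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $F:U\to V$ be an orthogonal map whose values span $V$. For every positive integer $k$,
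$$
\dim V\leq k(n+1)\qquad\text{or}\qquad\dim V\geq(k+1)(n+1-k).
$$
\end{theorem}

\begin{proof}
Write $n-1=p+q$ with $p\leq q\leq p+1$. We have $d_n=\dim V$, so $d_p+d_q\leq d_n$ by Proposition~\ref{orth}.

If $\Delta_j\leq k$ for all $j>p$, then
$$
d_n\leq(d_n-d_p)+(d_n-d_q)\leq k(n-p)+k(n-q)=k(n+1).
$$

Otherwise $\Delta_j\geq k+1$ for some $j\geq p+1\geq q$. For $m=p$ and $m=q$, inequality (\ref{step}) gives
$$
d_m=\sum_{i=0}^m\Delta_i\geq\sum_{i=0}^m\min\{i+1,k+1\}\geq(k+1)(m+1)-(1+2+\cdots+k).
$$
Hence $d_n\geq d_p+d_q\geq(k+1)(n+1)-k(k+1)$.
\end{proof}

The condition $N\in\mathcal J_k$ is the same as
\begin{equation}\label{interval}
k(n+1)<N+1<(k+1)(n+1-k).
\end{equation}
Thus a local orthogonal map from $\mathbb P^{r,s}$ to a space $\mathbb P^{R,S}$ of dimension $N\in\mathcal J_k$ has its image in a hyperplane. This is Theorem~3.5 of~\cite{GN2}.

\section{Local proper maps between generalized balls}\label{proper}

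A \textit{local proper holomorphic map} from $\mathbb B^{r,s}$ to $\mathbb B^{R,S}$ is a holomorphic map $f:U\to\mathbb P^{R,S}$, on a connected open set $U\subset\mathbb P^{r,s}$ meeting $\partial\mathbb B^{r,s}$, which sends $U\cap\mathbb B^{r,s}$ into $\mathbb B^{R,S}$ and $U\cap\partial\mathbb B^{r,s}$ into $\partial\mathbb B^{R,S}$. Fix a null point $o\in U$ and a holomorphic lift $F$ of $f$ to $\mathbb C^{R,S}$ near $o$. The link with Section~\ref{gaps} is the usual polarization argument.

\begin{proposition}[cf.~\cite{GN1}]\label{polar}
The map $F$ is orthogonal on a small ball around $o$.
\end{proposition}

\begin{proof}
Work in an affine chart in which one homogeneous coordinate equals $1$. Near $o$, the function $\langle z,z\rangle$ has non-zero differential, and $\langle F(z),F(z)\rangle$ vanishes on its zero set. So $\langle F(z),F(z)\rangle=\langle z,z\rangle A(z,\bar z)$ for a convergent power series $A$ centered at $o$. Comparing Taylor coefficients gives $\langle F(z),F(w)\rangle=\langle z,w\rangle A(z,\bar w)$ for $z,w$ near $o$.
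\end{proof}

\begin{definition}[\cite{GN2}]
Let $H\subset\mathbb C^{R,S}$ be a non-degenerate subspace, and let $\pi,\pi^\perp$ be the orthogonal projections onto $H,H^\perp$. We call $f$ a \textbf{null prolongation} of $\pi\circ f$ if the values of $\pi^\perp\circ F$ span a null subspace and $\pi\circ f$, where it is defined, is a local proper holomorphic map into the generalized ball $\mathbb B^{R,S}\cap\mathbb PH$.
\end{definition}

The null subspace may be zero, in which case the image of $f$ lies in $\mathbb PH$. The following is the precise form of Theorem~\ref{main}.

\begin{theorem}\label{precise}
Let $f$ be a local proper holomorphic map from $\mathbb B^{r,s}$ to $\mathbb B^{R,S}$, with $N=R+S-1\in\mathcal J_k$. Let $W$ be the span of the values of $F$. Then $W\neq\mathbb C^{R,S}$, and $f$ is a null prolongation of a local proper holomorphic map into $\mathbb B^{R,S}\cap\mathbb PH$ for a non-degenerate subspace $H$ with
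$$
\dim\mathbb PH=
\begin{cases}
kn+k-2&\text{if $W^\perp$ is null and $N-kn-k$ is even},\\
kn+k-1&\text{otherwise}.
\end{cases}
$$
\end{theorem}

\begin{proof}
Put $K=W\cap W^\perp$ and write $W=H_0\oplus K$, so that $H_0$ is non-degenerate. The $H_0$-component of $F$ spans $H_0$, and its values have the same inner products as those of $F$. It is orthogonal by Proposition~\ref{polar}. As $\dim H_0\leq N+1$, Theorem~\ref{dichotomy} and (\ref{interval}) give
$$
\dim H_0\leq k(n+1)<N+1.
$$
In particular $W\neq\mathbb C^{R,S}$, for otherwise $K=0$ and $H_0=\mathbb C^{R,S}$.

Since $K$ is a null subspace of the non-degenerate space $H_0^\perp$, we can write $H_0^\perp$ as an orthogonal sum of $\dim K$ copies of $\mathbb C^{1,1}$, each containing one vector of a basis of $K$, and some non-null lines. Let $H$ be the sum of $H_0$ and any collection of these summands. Then $\pi^\perp(W)\subset K$, so $\pi^\perp(W)$ is null and $\langle\pi F,\pi F\rangle=\langle F,F\rangle$. Thus $\pi\circ f$ is proper where it is defined. It is defined at some null point, because $\pi F\not\equiv0$ and so $\pi F$ cannot vanish on a real hypersurface. Hence $f$ is a null prolongation of $\pi\circ f$.

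It remains to choose the summands. If there is at least one line, $\dim H$ can be any integer from $\dim H_0$ to $N+1$. There is no line exactly when $W^\perp$ is null, and then $\dim H$ can be any integer in that range with the parity of $N+1$. So we can arrange $\dim H=k(n+1)-1$ in the first case of the statement, and $\dim H=k(n+1)$ in the second.
\end{proof}

When the target is a unit ball, $W^\perp$ is negative definite. Then $K=0$, the first case does not occur, and $f$ maps into a linear subspace of dimension $kn+k-1$.

\medskip
\noindent\textbf{Remark.} Theorem~4.5 of~\cite{GN2} is stated with $\dim\mathbb PH=kn+k-1$ in all cases. The equality there should be read as ``at most'', since it cannot hold in the first case above. Indeed, $H^\perp$ would have odd dimension, so its null subspace $\pi^\perp(W)$ would be orthogonal to a non-null vector of $H^\perp$, and this vector would lie in $W^\perp$. The first case does occur. Take $n=8$, $k=2$, $N=18$ and the map $[1;z]\mapsto[1,\phi;z,\phi]$ from $\mathbb B^{1,8}$ to $\mathbb B^{6,13}$, where $\phi=(z_1^2,\ldots,z_5^2)$.

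\medskip
\noindent\textbf{Example.} The lower endpoint of $\mathcal J_k$ is shown to be sharp in~\cite{GN2}. For the upper endpoint, take $r,s\geq k+1$, which is possible as $n>k(k+1)$. There are linear coordinates $(x,y,u)$ on $\mathbb C^{r,s}$, with $x,y\in\mathbb C^{k+1}$ and $u\in\mathbb C^{n-2k-1}$, in which the form is
$$
Q=2\,\mathrm{Re}\sum_a x_a\bar y_a+\sum_c\epsilon_c|u_c|^2,\qquad\epsilon_c=\pm1.
$$
Put $g_{aa}=x_ay_a$, and $g_{ab}=x_ay_b+x_by_a$ for $a<b$. Then
$$
Q\sum_b|x_b|^2=\frac12\sum_{a\leq b}\left(|x_ax_b+g_{ab}|^2-|x_ax_b-g_{ab}|^2\right)+\sum_{b,c}\epsilon_c|x_bu_c|^2.
$$
The holomorphic quadratic polynomials on the right are linearly independent, and their number is
$$
(k+1)(k+2)+(k+1)(n-2k-1)=(k+1)(n+1-k).
$$
After scaling, they are the components of a local proper holomorphic map on $\{x\neq0\}$ into a generalized ball of dimension $(k+1)n-k^2$. Its image lies in no hyperplane, so $\mathcal J_k$ cannot be extended to the right.

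\section{Proof of Theorem~\ref{hyperplane}}\label{last}

For integers $i\geq1$ and $c$, let $P(i,c)=\binom{i+c}{i}$ if $c\geq0$, and $P(i,c)=0$ if $c<0$. For any sequence of integers $b=(b_1,b_2,\ldots)$, put $T_{-1}(b)=0$, $T_0(b)=1$ and
$$
T_j(b)=1+P(j,b_1)+P(j-1,b_2)+\cdots+P(1,b_j).
$$
Write $b-1$ for $(b_1-1,b_2-1,\ldots)$. Pascal's rule gives $P(i,c)-P(i-1,c)=P(i,c-1)$ for $i\geq2$, while $P(1,c)-P(1,c-1)$ is $0$ or $1$. Subtracting term by term, we get
\begin{equation}\label{pascal}
T_j(b-1)-1\leq T_j(b)-T_{j-1}(b)\leq T_j(b-1),\qquad j\geq0.
\end{equation}

We claim that for every $F$ as in Section~\ref{spans} and every $b$,
$$
d_n(F)\geq T_n(b)\quad\Longrightarrow\quad d_j(F)\geq T_j(b)\ \text{ for } 0\leq j\leq n.
$$
We argue by induction on $n+d_n(F)$, the case $n=0$ being trivial. It is enough to treat $j=n-1$, since the induction hypothesis can then be applied to the restriction of $F$ to a general hyperplane.

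Suppose that $d_{n-1}(F)<T_{n-1}(b)$, and let $G$ be given by Lemma~\ref{key} with $j=n$. By (\ref{pascal}),
$$
d_n(G)=d_n(F)-d_{n-1}(F)\geq T_n(b)-T_{n-1}(b)+1\geq T_n(b-1).
$$
Also $d_n(G)<d_n(F)$, because $F\not\equiv0$. The induction hypothesis for $G$, together with Lemma~\ref{key} and (\ref{pascal}), yields
$$
\Delta_i(F)\geq d_i(G)\geq T_i(b-1)\geq T_i(b)-T_{i-1}(b).
$$
Summing over $0\leq i\leq n-1$ gives $d_{n-1}(F)\geq T_{n-1}(b)$, a contradiction. This proves the claim.

Now let $f$ and $N=\sum_{i=\delta}^n\binom{a_i}{i}$ be as in Theorem~\ref{hyperplane}. Set $b_{n+1-i}=a_i-i$ for $\delta\leq i\leq n$, and let the other terms of $b$ be $-1$. Then
$$
T_n(b)=N+1\qquad\text{and}\qquad T_{n-1}(b)=N^{-<n>}+1.
$$
Cover $U$ by balls in affine charts on which $f$ has a holomorphic lift $F$. On each ball, $d_n(F)\geq N+1$ by the identity theorem, and hence $d_{n-1}(F)\geq N^{-<n>}+1$. By Lemma~\ref{generic}, the required estimate holds for all hyperplanes meeting that ball outside a nowhere dense analytic set.\qed

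\end{document}
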